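# Pseudoalgebraic superpositions and Arnold's topological form of Hilbert's thirteenth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold conjectured that the root of $z^7+az^3+bz^2+cz+1=0$ is not a component of any superposition of functions of two complex variables topologically equivalent to algebraic ones. We disprove this conjecture. Every algebraic function is a superposition of addition and topologically algebraic functions of one variable. If poles are forbidden, then two variables always suffice, and one suffices exactly when all local monodromy groups are solvable. The proofs combine Kolmogorov's Superposition Theorem with equivariant maps into graphs.

## §1. Introduction

Abel's theorem on the quintic has a topological proof, and it is tempting to look for a similar explanation of Hilbert's thirteenth problem. Can the seven-valued function $z(a,b,c)$ defined by

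$$z^7+az^3+bz^2+cz+1=0 \tag{1}$$

be built from functions of two variables? Kolmogorov and Arnold [1, 14] settled the corresponding question for single-valued continuous functions of real variables, where branching plays no part. The question for algebraic functions of complex variables is still open [5, 10, 20].

Arnold [2] and Lin [16] obtained lower bounds by topological methods, but only for superpositions that are not allowed extra values or extra branch points. Two other restrictions lead to the following results.

**Theorem 1.1** (Khovanskii [12]). *If an entire algebraic function is a component of a superposition of polynomials and entire algebraic functions of one variable, then its local monodromy groups are solvable.* ∎

**Theorem 1.2** (Buhler and Reichstein [7]). *No rational Tschirnhaus transformation reduces the general equation of degree $n$ to one with fewer than $\lfloor n/2\rfloor$ parameters.* ∎

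Burda [8] proved bounds of the second kind topologically. Arnold expected the unrestricted problem to be topological as well. In Problem 1972-27 of [4] he asked which conditions on the fundamental group, the adjacency of strata and the monodromy prevent a representation. He also proposed the following statement; see also [3].

**Conjecture 1.3** (Arnold). *The function (1) is not a component of a superposition of pseudoalgebraic functions of two variables, that is, of functions topologically equivalent to algebraic ones.*

We show that the conjecture is false. Addition, homeomorphisms of the plane and entire algebraic functions of one variable are enough to solve (1). We also determine which topological obstructions survive:

- If division is allowed, only the composition factors of the monodromy group matter.
- If division is forbidden, two variables always suffice, and the obstruction in Theorem 1.1 is the only obstruction to using one.

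Our starting point is an idea of Leiderman, Morris and Pestov [15]. They refuted the conjecture that the dimension of a free basis cannot grow on passing to a subgroup of a free abelian topological group. Their reason was that Kolmogorov's theorem encodes a space of any finite dimension in sums of one-dimensional data. We use the same encoding and hide its one-variable functions in shears of the plane, which are topologically trivial. What remains is the branching, and we compress it into a graph.

Several ingredients are classical. Noncompact versions of Kolmogorov's theorem are due to Doss [9] and others. Lemma 3.2 is the case of two open sets in Schwarz's theory of the genus [18]. The calculation of a fundamental group in Lemma 3.5 follows Smith [19]. The necessity parts of Theorems 4.3 and 4.4 are the usual arguments of topological Galois theory [12, 13].

## §2. Preliminaries

**Definition 2.1.** An *algebraic function* $f$ of degree $n$ on $\mathbb C^m$ is the multivalued function given by
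$$z^n+p_1(x)z^{n-1}+\dots+p_n(x)=0,$$
where the $p_i$ are rational and the discriminant is not identically zero. It is *entire* if the $p_i$ are polynomials, and *irreducible* if the equation is irreducible. Its *regular set* $M_f$ consists of the points where the $p_i$ are finite and the roots are distinct. ∎

Over $M_f$ the graph of $f$ is a covering, with monodromy group $\operatorname{Mon}f\subset S_n$. If $f$ is entire, its *local monodromy group* at a point is the monodromy group over $O\cap M_f$, where $O$ is a sufficiently small connected neighbourhood of that point.

Let $\widetilde M_f$ be the space of points of $M_f$ together with an ordering of the values of $f$. It is a principal $S_n$-covering of $M_f$, and each of its components is a principal $\operatorname{Mon}f$-covering.

For $n\ge2$ we use the entire functions
$$\beta_n(t):\ \omega^n+\omega+t=0,\qquad\qquad \tau_n(a,b):\ w^n+aw+b=0 .$$
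The polynomial $\omega^n+\omega$ has simple critical points with distinct critical values. So $\operatorname{Mon}\beta_n$ is transitive and generated by transpositions, and therefore equals $S_n$. Hence $C_n=\widetilde M_{\beta_n}$ is path connected.

**Definition 2.2.** A *pseudoalgebraic function* is a function $A\circ H$, where $A$ is an algebraic function on $\mathbb C^k$ and $H$ is a homeomorphism of $\mathbb C^k$. It inherits from $A$ its regular set (pulled back by $H$), its monodromy group and the property of being entire. Addition and the orientation-preserving homeomorphisms of $\mathbb C$ are called *pseudolinear operations*. ∎

The only non-algebraic functions in our constructions are orientation-preserving homeomorphisms of $\mathbb C$. Thus the existence theorems hold for every wider notion of topological equivalence. See Remark 4.6 for a narrower one.

**Definition 2.3.** A *superposition* is a finite list of variables $u_1,\dots,u_L$. The first $m$ are the coordinates of $x\in\mathbb C^m$. Each later variable is required to be a value of a prescribed pseudoalgebraic function at some of the preceding variables. The *output* is $u_L$.

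A solution $u\in\mathbb C^L$ of these conditions is *regular* if at every step the argument lies in the regular set. The superposition is *entire* if all its functions are entire. ∎

The projection $u\mapsto x$ is a local homeomorphism at regular solutions. For an entire superposition it is proper and has finite fibres.

A closed set $\Sigma\subset\mathbb C^m$ is *thin* if $O\setminus\Sigma$ is nonempty and connected for every nonempty connected open $O$. Closed sets of dimension at most $2m-2$ are thin [11, Ch. IV]. A connected covering of an open set stays connected when the preimage of a thin set is removed. Indeed, otherwise the closures of two complementary parts would meet, contradicting thinness near a common point. Thus removing a thin set does not change monodromy groups.

**Definition 2.4.** Let $W$ be the complement of a thin set. A *branch over $W$* is a connected set $B$ of regular solutions such that $B\to W$ is a finite covering. An irreducible function $f$ is a *component* of the superposition if, for some such $W\subset M_f$, the map $u\mapsto(x,u_L)$ takes a branch onto the graph of $f$ over $W$. ∎

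In the entire case, the closure of this branch is mapped onto the whole graph of $f$.

Forgetting the variables one at a time presents a branch as a tower of connected coverings. Each step is a component of a covering induced from one function of the superposition. The monodromy group of a tower embeds in the iterated wreath product of the groups of its steps. Calling a quotient of a subgroup a *section*, we obtain:

**Proposition 2.5.** *Every composition factor of the monodromy group of a tower of finite connected coverings is a section of the monodromy group of one of its steps.* ∎

We need three further known results.

**Theorem 2.6** (Kolmogorov [14]). *There are continuous real functions $\phi_{pq}$ on $[0,1]$ such that every continuous real function on $[0,1]^d$ has the form*
$$\sum_{q=0}^{2d}g_q\Big(\sum_{p=1}^d\phi_{pq}(y_p)\Big)$$
*with continuous $g_q:\mathbb R\to\mathbb R$.* ∎

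**Theorem 2.7** (Łojasiewicz [17]). *Every algebraic subset of $\mathbb C^m$ is a subcomplex of some locally finite triangulation of $\mathbb C^m$.* ∎

**Proposition 2.8** ([6, Ch. III, §1]). *Let a finite group act simplicially on a finite complex. After two barycentric subdivisions the following hold.*

1. *For each subgroup the orbit space is a simplicial complex. The simplices over a given simplex form one orbit, and each projects isomorphically onto it.*
2. *No simplex contains two distinct vertices from one orbit.* ∎

An equivariant map from a finite complex to a complex satisfying (2) has an equivariant simplicial approximation on an iterated barycentric subdivision. To obtain it, choose the usual approximation on one vertex from each orbit. By (2), the chosen image is fixed by the stabilizer of that vertex.

## §3. Auxiliary constructions

**Lemma 3.1.** *Every continuous complex function on a closed subset of $\mathbb C^N$ is the restriction of a superposition of pseudolinear operations.*

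*Proof.* By Tietze's theorem we may assume that the function is defined on all of $\mathbb C^N$. Multiplication by $i$ is pseudolinear, so we may also assume that it is real.

For continuous $g:\mathbb R\to\mathbb R$, the shear $s_g(u)=u+ig(\operatorname{Re}u)$ is an orientation-preserving homeomorphism, and
$$g(\operatorname{Re}u)=-i\,s_g(u)+iu .$$
Let $\mathcal R$ be the class of real functions that are superpositions of pseudolinear operations. By this identity, $\mathcal R$ contains the real coordinates $y_1,\dots,y_{2N}$ and is closed under composition with continuous functions of one real variable. It is closed under addition. It is also closed under multiplication, since $4ab=(a+b)^2-(a-b)^2$.

Given a continuous real function $F$, put
$$\Lambda(s)=(1+|s|)\Big(1+\max_{|y|^2\le |s|}|F(y)|\Big).$$
The function $F(y)/\Lambda(|y|^2)$ tends to zero at infinity. After a homeomorphism $\mathbb R\to(0,1)$ is applied to each coordinate, it therefore extends continuously to the closed cube. By Theorem 2.6 it belongs to $\mathcal R$. Multiplying by $\Lambda(|y|^2)\in\mathcal R$ gives $F\in\mathcal R$. ∎

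For the rest of this section, $f$ is an irreducible algebraic function of degree $n\ge2$ on $\mathbb C^m$. Choose a locally finite triangulation in which $\mathbb C^m\setminus M_f$ is a subcomplex. Let $\Sigma$ be its $(2m-2)$-skeleton, and put
$$W=\mathbb C^m\setminus\Sigma\subset M_f,\qquad r(x)=\operatorname{dist}(x,\Sigma).$$
The graph $E$ of $f$ over $W$ is connected. We call the simplices of dimension $2m$ *chambers*, and those of dimension $2m-1$ *walls*.

**Lemma 3.2.** *Let $B\to W$ be a finite covering and $H$ a finite group.*

(a) *Every principal $H$-covering $Y\to B$ admits an $H$-map into any path connected $H$-space $C$, with image contained in a compact set.*

(b) *For a normal subgroup $N\subset H$, every principal $H/N$-covering of $B$ is the quotient by $N$ of a principal $H$-covering.*

*Proof.* Let $W_0$ be the union of the open chambers. Let $W_1$ be the union of the open stars of the barycentres of the walls, taken in the barycentric subdivision. Then $W=W_0\cup W_1$, and each $W_i$ is a disjoint union of contractible open sets. Hence every covering of $B$ is trivial over the preimages $B_0,B_1$ of $W_0,W_1$.

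A principal covering is therefore determined by sections $\sigma_i$ over $B_i$ and a locally constant transition function $\gamma$, with $\sigma_1=\gamma\sigma_0$ on $B_0\cap B_1$. Lifting the values of $\gamma$ from $H/N$ to $H$ proves (b).

For (a), fix $c\in C$ and choose a path $p_h$ from $c$ to $h^{-1}c$ for each $h\in H$. Choose a continuous $s:B\to[0,1]$ equal to $0$ off $B_1$ and to $1$ off $B_0$. Define an equivariant map $\Phi$ by
$$
\Phi(\sigma_0(b))=p_{\gamma(b)}(s(b))\quad\text{on }B_0\cap B_1,
$$
$$
\Phi(\sigma_0(b))=c\quad\text{off }B_1,\qquad\Phi(\sigma_1(b))=c\quad\text{off }B_0.
$$
We have $p_h(s)\to c$ as $s\to0$ and $hp_h(s)\to c$ as $s\to1$, uniformly in $h$. So $\Phi$ is continuous. Its image lies in finitely many paths. ∎

Let $B$ be a branch over $W$, and let $\varphi$ be a continuous function on $B$. If $\varphi$ extends continuously to $\overline B\subset\mathbb C^L$, then Lemma 3.1 lets us *adjoin* it. This means appending pseudolinear steps whose output equals $\varphi$ on the resulting copy of $B$, which we again denote by $B$.

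Since $B\to W$ is proper, $\overline B\setminus B$ lies over $\Sigma$. This gives two sufficient conditions.

- **(A)** The function $\varphi$ can be adjoined if $|\varphi-\varphi_0|\le\varepsilon$ on $B$, where $\varphi_0,\varepsilon$ are continuous functions on $\mathbb C^m$ and $\varepsilon|_\Sigma=0$.
- **(B)** If $1/r$ is one of the variables, then $B$ is closed, and every continuous function on $B$ can be adjoined.

We may also append a multivalued step whose arguments on $B$ lie in its regular set. The new solutions over $B$ form the induced covering, and each of its components is a branch.

A continuous function on a covering of $W$ is *integral* if it is a root of a monic polynomial whose coefficients are continuous functions on $\mathbb C^m$. The next lemma separates values that (A) cannot distinguish over $\Sigma$.

**Lemma 3.3.** *Every integral function $\varphi$ on a branch $B$ can be obtained as the output on a copy of $B$ by appending pseudolinear operations and square roots.*

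*Proof.* Let $y_1(x)\le\dots\le y_N(x)$ be the real parts of the roots of a monic equation for $\varphi$. These are continuous on $\mathbb C^m$. For $1\le k<N$ put
$$\delta_k=y_{k+1}-y_k,\qquad e_k=|\operatorname{Re}\varphi-y_k|-|\operatorname{Re}\varphi-y_{k+1}|,\qquad v_k=e_k+ir .$$
At each point $\operatorname{Re}\varphi$ is one of the $y_j$, so $e_k=\pm\delta_k$. Consequently
$$|v_k^2-\delta_k^2|\le r^2+2r\delta_k ,$$
and $v_k^2$ can be adjoined by (A). Append its square root. Since $v_k\ne0$ on $B$, the solutions on which this square root equals $v_k$ form a branch homeomorphic to $B$.

The sum of the $e_k$ telescopes, giving
$$2\operatorname{Re}\varphi=y_1+y_N+\sum_{k=1}^{N-1}\operatorname{Re}v_k .$$
So $\operatorname{Re}\varphi$ can now be adjoined. Treat $\operatorname{Im}\varphi$ in the same way. ∎

**Lemma 3.4.** *Let $Y\to W$ be a principal $G$-covering, where $G$ is finite.*

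(a) *Let $\mathcal A$ be a family of algebraic functions. Suppose each composition factor of $G$ is a section of $\operatorname{Mon}A$ for some $A\in\mathcal A$. Then some superposition of pseudolinear operations, the reciprocal and members of $\mathcal A$ has $1/r$ among its variables and has a branch that maps to $Y$ over $W$.*

(b) *If $G$ is solvable, then some superposition of pseudolinear operations and radicals has a branch that maps to $Y$ over $W$.*

*Proof.* Choose a composition series $G=G_0\triangleright\dots\triangleright G_k=1$. We construct branches mapping to $Y/G_j$ by induction on $j$. Start with $W$, appending $r$ and $1/r$ in case (a).

Suppose $B\to Y/G_j$ has been constructed. Let $Y'\to B$ be the pullback of $Y/G_{j+1}\to Y/G_j$. It is a principal covering with group $S=G_j/G_{j+1}$.

In case (a), write $S=H/N$ with $H\subset\operatorname{Mon}A$. Lemma 3.2 gives a principal $H$-covering $\widehat Y\to B$ with $\widehat Y/N=Y'$. It also gives an $H$-map $\Phi$ from $\widehat Y$ to a component of $\widetilde M_A$.

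The map $\Phi$ induces $\phi:B\to M_A$. Adjoin the coordinates of $\phi$ by (B), and append $\deg A$ variables, each required to be a value of $A(\phi)$. As $H$ acts freely on $\widetilde M_A$, the map $\Phi$ embeds $\widehat Y$ as a subcovering of the new solutions over $B$. Any component of $\widehat Y$ is the required branch.

In case (b), $S$ is cyclic of prime order $p$. Lemma 3.2 gives an equivariant map $\xi$ from $Y'$ to the unit circle, on which $S$ acts by roots of unity. The function $(r\xi)^p$ descends to $B$ and has modulus $r^p$. Adjoin it by (A) and append its $p$-th root. The new solutions over $B$ form a copy of $Y'$, and we take a component. ∎

Let $B\to W$ be a finite covering. A continuous function $t:B\to M_{\beta_n}$ *reduces* $f$ if the coverings of $B$ induced from the graphs of $f$ and of $\beta_n$ are isomorphic.

Such functions arise as follows. Let $G\subset S_n$, and let $P\to B$ be a principal $G$-covering. Suppose we have a $G$-map $P\to\widetilde M_f$ over $W$ and a $G$-map $P\to C_n$. The latter induces a function $t$ on $B$. Matching the $i$-th value of $f$ with the $i$-th value of $\beta_n(t)$ shows that $t$ reduces $f$. Taking $B=W$, $G=S_n$ and $P=\widetilde M_f|_W$ in Lemma 3.2(a), we obtain:

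$$\text{there is a bounded continuous function on }W\text{ that reduces }f. \tag{2}$$

This function need not be integral. The last two lemmas produce an integral one on a solvable covering of $W$.

For a nontrivial finite group $G$, let $\Gamma$ be the graph with vertex set $G$ and one oriented edge from $g$ to $g'$ for every ordered pair $g\ne g'$. It is connected, and left translation is a free action on it.

For a permutation group $Q\subset S_k$ and a $G$-space $Z$, write $Q[Z]=Z^k/Q$, with the diagonal action of $G$. This construction preserves equivariant homotopies. Moreover, $Q[Q'[Z]]=Q''[Z]$, where $Q''$ is the wreath product of $Q'$ and $Q$. It is solvable if both $Q$ and $Q'$ are.

**Lemma 3.5.** *Let $J$ be a join of finitely many finite $G$-sets with solvable stabilizers. Then there are a solvable permutation group $Q$ and a $G$-map $J\to Q[\Gamma]$.*

*Proof.* We first prove the following claim.

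> For each solvable $K\subset G$ there are a solvable permutation group $Q_K$ and a $G$-map $\theta_K:\Gamma\to Q_K[\Gamma]$ that is $K$-equivariantly homotopic to a constant.

Put $k=|G|$ and $l=k/|K|$. Let $Q_K=K\times\mathbb Z/l$ act on itself by left translation, and index the coordinates of $\Gamma^k$ by $Q_K$. Let $c\in\Gamma^k$ have coordinates $c_{(\kappa,j)}=\kappa$. Its image in $Z=Q_K[\Gamma]$ is fixed by $K$.

For a $k$-tuple of edge paths, call the sum of their integral $1$-chains its *total chain*. We use two observations.

(i) Two tuples of vertices can be joined by paths with any prescribed total chain having the correct boundary. Choose any paths and add a suitable loop to the first one.

(ii) A loop based at $(g,\dots,g)$ with total chain zero is null-homotopic in $Z$. By transitivity of $Q_K$, the homomorphism $\pi_1(\Gamma)^k\to\pi_1(Z)$ has the same restriction to every factor. Different factors commute, so it factors through the sum map to $H_1(\Gamma)$.

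Let $R$ be a set of representatives of the cosets $Kh$, and write $[g]$ for the vertex $g$ regarded as a $0$-chain. Choose $1$-chains $\Psi$ and $b$ with
$$\partial\Psi=\sum_{h\in G}[h]-k[1],\qquad \partial b=l[1]-\sum_{h\in R}[h].$$
Put $p(g)=g\Psi+\sum_{\kappa\in K}\kappa b$. Then
$$p(\kappa g)=\kappa p(g)\quad(\kappa\in K),\qquad \partial p(g)=l\sum_{\kappa\in K}[\kappa]-k[g].$$

Define a $G$-map $\theta:\Gamma\to\Gamma^k$ as follows. On vertices put $\theta(g)=(g,\dots,g)$. Using (i), map the edge from $1$ to $s$ to a path with total chain $\Psi-s\Psi$, and extend by translation. The edge from $g$ to $g'$ then has total chain $p(g)-p(g')$. Let $\theta_K$ be the induced map to $Z$.

For $g\in R$, choose a path $P_g$ from $\theta(g)$ to $c$ with total chain $p(g)$. Define $P_{\kappa g}$ by translating $P_g$ by $\kappa$ and permuting its coordinates by the element of $Q_K$ that takes $\kappa c$ to $c$. Then every $P_g$, $g\in G$, runs from $\theta(g)$ to $c$ and has total chain $p(g)$. The images of these paths in $Z$ define a $K$-homotopy on the vertices of $\Gamma$.

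For an edge $e$ from $g$ to $g'$, the loop $\theta(e)P_{g'}P_g^{-1}$ has total chain zero. By (ii), the homotopy extends over $e$, ending at the constant map. Extend it over one edge in each $K$-orbit and translate. This proves the claim.

A finite $G$-set embeds in the join of its orbits. We may therefore assume that $J$ is a join of orbits and use induction on their number. For $J=G/K$, use the $K$-fixed point of $Q_K[\Gamma]$.

Now let $J=J'*(G/K)$, and suppose a $G$-map $J'\to Q'[\Gamma]$ is given. Its composite with
$$Q'[\theta_K]:Q'[\Gamma]\to Q'[Q_K[\Gamma]]$$
is $K$-homotopic to a constant. So the composite extends to a $K$-map on the cone $J'*\{K\}$. Translation by $G$ extends it to $J$. ∎

**Lemma 3.6.** *Suppose $f$ is entire and all its local monodromy groups are solvable. For a suitable choice of the triangulation, there are a principal covering $Y\to W$ with finite solvable group and an integral function on $Y$ that reduces $f$.*

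*Proof.* Let $\widetilde M$ be a component of $\widetilde M_f$, with group $G=\operatorname{Mon}f$. Let $\Omega$ be the disjoint union of the sets $G/K$ over all solvable subgroups $K$. Let $J$ be the join of $2m+1$ copies of $\Omega$, numbered from $0$ to $2m$.

For a simplex $\rho$, let $U_\rho$ be the open star of its barycentre in the barycentric subdivision. Let $b_\rho$ be the corresponding barycentric coordinate. The star is a cone, and $U_\rho\setminus M_f$ is a subcone or is empty. So the monodromy group over the connected set $U_\rho\cap M_f$ is the local monodromy group at the barycentre, and it is solvable. Hence there is a locally constant $G$-map $\ell_\rho$ from the preimage of $U_\rho\cap M_f$ in $\widetilde M$ to $\Omega$.

Place $\ell_\rho$ in the factor of $J$ numbered $\dim\rho$. Then $\sum_\rho b_\rho\ell_\rho$ is a $G$-map $\widetilde M\to J$. On each sheet over an open chamber of the subdivision, it extends to a simplicial isomorphism of the closed chamber onto a simplex of $J$.

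Take $Q\subset S_k$ and $J\to Q[\Gamma]$ from Lemma 3.5. Triangulate $\Gamma^k$ so that Proposition 2.8 holds for $G\times Q$. Then its quotient $Q[\Gamma]$ satisfies condition (2) of that proposition for $G$. Replace $J\to Q[\Gamma]$ by an equivariant simplicial approximation, and subdivide $\mathbb C^m$ correspondingly. From now on, $\Sigma$ and $W$ refer to this triangulation.

We have obtained a $G$-map $\widetilde M\to Q[\Gamma]$ whose restriction to each sheet over an open chamber extends simplicially to the closed chamber. For every chamber $\sigma$, choose a sheet $s_\sigma$ and a simplicial lift $\lambda_\sigma:\sigma\to\Gamma^k$ of this extension.

Suppose $\sigma$ and $\sigma'$ share a wall. The sheet $s_\sigma$ continues across it to $gs_{\sigma'}$ for some $g\in G$. By Proposition 2.8(1), there is $q\in Q$ such that
$$\lambda_\sigma=(g,q)\lambda_{\sigma'}\quad\text{on the wall}.$$
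Make one such choice for every wall. Glue the spaces $(G\times Q)\times(\sigma\cap W)$ along the open walls, identifying $(h,x)$ over $\sigma$ with $(h(g,q),x)$ over $\sigma'$.

The result is a principal $(G\times Q)$-covering $P\to W$. It has a $G$-map to $\widetilde M$ over $W$, and an equivariant map to $\Gamma^k$ given by $(h,x)\mapsto h\lambda_\sigma(x)$. Put $Y=P/G$, a principal $Q$-covering of $W$.

Since $\Gamma$ is a free $G$-graph and $C_n$ is path connected, there is a $G$-map $\Gamma\to C_n$. Composing it with the first coordinate of $P\to\Gamma^k$ gives a $G$-map $P\to C_n$. The induced function $t$ on $Y$ reduces $f$.

It remains to show that $t$ is integral. The coefficients of
$$\prod_{y\in Y_x}(X-t(y))$$
are continuous on $W$ and extend continuously to each closed chamber. The extensions agree on common walls. Since $\Sigma$ is thin, any two chambers containing a given point are joined by a chain of chambers containing that point, with consecutive members sharing a wall. So the extensions agree everywhere. By local finiteness they define continuous functions on $\mathbb C^m$. ∎

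## §4. Main results

Throughout, $f$ is an irreducible algebraic function of degree $n\ge2$ in any number of variables.

**Theorem 4.1.** *The function $f$ is a component of a superposition of pseudolinear operations, one reciprocal and one application of $\beta_n$. Outside a closed polyhedron of real codimension two, all solutions are regular and the output takes precisely the $n$ values of $f$.*

*Proof.* Append $r$ and $1/r$. Adjoin the function $t$ of (2) by (B), and append $\beta_n(t)$. The solutions over $W$ are regular and form a covering isomorphic to $E$. The value of $f$ is a continuous function on this covering, and it can be adjoined by (B). ∎

**Theorem 4.2.** *If $f$ is entire, then it is a component of an entire superposition of pseudolinear operations, one application of $\tau_n$ and at most $2n-2$ square roots.*

*Proof.* Let $t$ be the bounded function of (2). By (A), we can adjoin $a=r^{n-1}$ and $b=r^nt$. Append $\tau_n(a,b)$. Over $W$ its values are $r\beta_n(t)$, so the solutions form a branch isomorphic to $E$. The value of $f$ is integral on this branch, with an equation of degree $n$. Apply Lemma 3.3, whose proof uses $2n-2$ square roots. ∎

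**Theorem 4.3.** *For entire $f$, the following conditions are equivalent.*

(i) *$f$ is a component of an entire superposition of pseudolinear operations, radicals and one application of $\beta_n$.*

(ii) *$f$ is a component of an entire superposition in which every multivalued function has one variable.*

(iii) *All local monodromy groups of $f$ are solvable.*

*Proof.* (i)⇒(ii) is immediate.

(ii)⇒(iii): Let $B$ be a branch over $W$ representing $f$, and fix $x_0\in\mathbb C^m$. At each multivalued step, only finitely many arguments occur over $x_0$. Surround them by disjoint discs, each containing no singular point of that step except possibly its centre. By properness, there is a connected neighbourhood $O$ of $x_0$ over which all arguments lie in these discs.

On a component of $B$ over $O\cap W$, the argument of each multivalued step stays in a disc or punctured disc contained in the regular set. Each step therefore has cyclic monodromy. By Proposition 2.5, the component has solvable monodromy over $O\cap W$.

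Every component of the graph of $f$ over $O\cap W$ is covered by one of these components. Thus $f$ has solvable monodromy over $O\cap W$, and hence over $O\cap M_f$.

(iii)⇒(i): Take $Y$ and $t$ from Lemma 3.6. By Lemma 3.4(b), a superposition of pseudolinear operations and radicals has a branch $B$ mapping to $Y$. The pullback of $t$ to $B$ is integral, so Lemma 3.3 makes it a variable.

Append $\beta_n(t)$. The new solutions over $B$ form a covering isomorphic to $B\times_WE$. Any component of it is a branch mapping onto $E$. The value of $f$ on this branch is integral, and a second application of Lemma 3.3 makes it the output. ∎

**Theorem 4.4.** *For a family $\mathcal A$ of algebraic functions, the following conditions are equivalent.*

(i) *$f$ is a component of a superposition of pseudolinear operations, the reciprocal and members of $\mathcal A$.*

(ii) *$f$ is a component of a superposition in which every multivalued function has the form $A\circ H$, with $A\in\mathcal A$ and $H$ a homeomorphism.*

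(iii) *Every composition factor of $\operatorname{Mon}f$ is a section of $\operatorname{Mon}A$ for some $A\in\mathcal A$.*

*Proof.* (i)⇒(ii) is immediate.

(ii)⇒(iii): The group $\operatorname{Mon}f$ is a quotient of the monodromy group of a representing branch. The monodromy group of each step is trivial or is a section of some $\operatorname{Mon}A$. Apply Proposition 2.5.

(iii)⇒(i): Apply Lemma 3.4(a) to a component $Y$ of $\widetilde M_f|_W$. The resulting branch maps onto $Y$, and hence onto $E$. Adjoin the value of $f$ by (B). ∎

**Corollary 4.5.** *The function (1) is a component of an entire superposition of addition, orientation-preserving homeomorphisms of $\mathbb C$, radicals and $\beta_7$. For the general equation of degree $n\ge5$, entire pseudoalgebraic functions of two variables suffice, but those of one variable, together with addition, do not.*

*Proof.* The polynomial (1) is linear in $c$ with coprime coefficients, so it is irreducible. Its fourth derivative in $z$ is $840z^3$, and $0$ is never a root. Hence every root has multiplicity at most four. Each local monodromy group therefore lies in a product of groups $S_j$ with $j\le4$, and is solvable. Theorem 4.3 applies.

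For the general equation, rescaling the roots moves any loop into a given neighbourhood of the origin without changing its permutation. So the local monodromy group at the origin is $S_n$. Apply Theorems 4.2 and 4.3. ∎

**Remark 4.6.** The constructions survive a narrower definition of equivalence, in which the same homeomorphism must be applied to the argument and the value. Apart from algebraic functions, we have used only the shears $s_g$.

Given $g$, choose a continuous $\psi$ with $\psi(y+1)-\psi(y)=g(y)$. To do so, define it on $[0,1]$ with $\psi(1)-\psi(0)=g(0)$ and continue by this equation. Then
$$s_g(u)+1=s_\psi\big(s_\psi^{-1}(u)+1\big).$$
Thus algebraic functions and topological conjugates of the translation $u\mapsto u+1$ suffice.

**Remark 4.7.** Hilbert's conjecture for genuinely algebraic superpositions is not decided here. Our set $\Sigma$ need not be a complex hypersurface, and our homeomorphisms come from Kolmogorov's theorem and are not claimed to be smooth or piecewise linear. In particular, we do not treat the variant of Arnold's question with piecewise linear equivalence. Also, as in Conjecture 1.3, the topological restriction is placed on the functions being composed. The intermediate results of the composition need not themselves be pseudoalgebraic.

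**Remark 4.8.** The two topological questions in Problem 1972-27 of [4] now have the following answers for pseudoalgebraic superpositions.

*Does the function (1) remain unrepresentable when algebraic functions of two variables are replaced by topologically equivalent ones?*

**No**, even without division and with addition as the only function of two variables (Corollary 4.5).

*Which topological invariants prevent a representation?*

**None**, if two variables are allowed (Theorems 4.1 and 4.2). For entire superpositions of functions of one variable and addition, the obstruction is exactly a nonsolvable local monodromy group (Theorem 4.3). For a prescribed family of multivalued functions, with division allowed, it is exactly a missing composition factor (Theorem 4.4).

## References

1. V. I. Arnold, *On functions of three variables*, Dokl. Akad. Nauk SSSR **114** (1957), 679–681.
2. V. I. Arnold, *Topological invariants of algebraic functions. II*, Funct. Anal. Appl. **4** (1970), 91–98.
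3. V. I. Arnold, *From Hilbert's superposition problem to dynamical systems*, Amer. Math. Monthly **111** (2004), 608–624.
4. V. I. Arnold (ed.), *Arnold's Problems*, Springer and PHASIS, 2004.
5. V. I. Arnold and G. Shimura, *Superposition of algebraic functions*, Proc. Sympos. Pure Math. **28**, Amer. Math. Soc., 1976, 45–46.
6. G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
7. J. Buhler and Z. Reichstein, *On the essential dimension of a finite group*, Compositio Math. **106** (1997), 159–179.
8. Y. Burda, *Coverings over tori and topological approach to Klein's resolvent problem*, Transform. Groups **17** (2012), 921–951.
9. R. Doss, *A superposition theorem for unbounded continuous functions*, Trans. Amer. Math. Soc. **233** (1977), 197–203.
10. B. Farb and J. Wolfson, *Resolvent degree, Hilbert's 13th problem and geometry*, Enseign. Math. **65** (2019), 303–376.
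11. W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
12. A. G. Khovanskii, *The representability of algebroidal functions by superpositions of analytic functions and algebroidal functions of one variable*, Funct. Anal. Appl. **4** (1970), 152–156.
13. A. G. Khovanskii, *Topological Galois Theory*, Springer, 2014.
14. A. N. Kolmogorov, *On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition*, Dokl. Akad. Nauk SSSR **114** (1957), 953–956.
15. A. G. Leiderman, S. A. Morris and V. G. Pestov, *The free abelian topological group and the free locally convex space on the unit interval*, J. London Math. Soc. (2) **56** (1997), 529–538.
16. V. Ya. Lin, *Superpositions of algebraic functions*, Funct. Anal. Appl. **10** (1976), 32–38.
17. S. Łojasiewicz, *Triangulation of semi-analytic sets*, Ann. Scuola Norm. Sup. Pisa (3) **18** (1964), 449–474.
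18. A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) **55** (1966), 49–140.
19. P. A. Smith, *Manifolds with abelian fundamental groups*, Ann. of Math. (2) **37** (1936), 526–533.
20. A. G. Vitushkin, *On Hilbert's thirteenth problem and related questions*, Russian Math. Surveys **59** (2004), no. 1, 11–25.
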